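\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.5cm,top=3cm,right=3cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{examp}{Example}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Lattices generated by Chip Firing Game models:\\ a short proof of the Pham--Phan criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pham and Phan proved that an upper locally distributive lattice is generated by a Chip Firing Game if and only if certain systems of linear inequalities, one for each meet-irreducible, have non-negative integral solutions. We give a short, self-contained proof. It regards each meet-irreducible as a configuration of the game and counts chips backwards from it. Neither the reduction to simple games nor the theory of shot vectors is needed. The same argument gives the recognition algorithm and the criteria for undirected and acyclic graphs.

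\medskip\noindent
\textit{\textbf{Keywords.}} Abelian Sandpile model, Chip Firing Game, linear programming, meet-irreducible, threshold function, ULD lattice
\end{abstract}

\section{Introduction}

A Chip Firing Game (CFG) \cite{BLS91,BL92} is played with chips on the vertices of a directed multigraph. A vertex holding at least as many chips as its out-degree may \emph{fire}, sending one chip along each outgoing edge. When the game terminates, its configurations, ordered by reachability, form an upper locally distributive (ULD) lattice \cite{BLS91,LP01}. The class ${\rm L(CFG)}$ of lattices obtained in this way lies strictly between the distributive and the ULD lattices \cite{MPV01}. Pham and Phan \cite{PP13} characterized it by linear inequalities. They also treated the Abelian Sandpile model (ASM) in the sense of Magnien \cite{Mag03}, and games on acyclic graphs.

Their proof of necessity starts from a theorem of Magnien, Phan and Vuillon \cite{MPV01}: by splitting vertices repeatedly, any game can be replaced by a \emph{simple} one, in which no vertex fires twice. It then matches vertices with meet-irreducibles, using a lemma of Felsner and Knauer \cite{FK09} and a counting argument. For the ASM they give a second argument, which avoids the splitting. That argument relies on shot vectors \cite{LP01}, and compares every minimal configuration allowing a given firing with every maximal one that does not yet allow it. For sufficiency they build a game, show that it is simple, and run two inductions to match its executions with chains of the lattice.

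Our aim is a more direct proof. A meet-irreducible $m$ is itself a configuration, in which exactly one vertex can fire. We compare each configuration below $m$ with $m$ alone, and the spare chips on that vertex provide the required threshold. This works for all games at once, simple or not. For the converse we give all non-sink vertices the same out-degree, and one formula for the configurations exhibits the isomorphism. The proofs of the criteria quote no outside result, and the splitting theorem becomes a corollary.

The criteria are those of \cite{PP13}, and we keep two ideas from that paper. One is to read a solution as edge multiplicities and send the remaining edges to a sink. The other, from its treatment of the ASM, is to put a large weight between two firings of the same vertex; a similar device appears in \cite{MPV01}.

Section \ref{sec:prelim} fixes notation and proves two classical facts. Section \ref{sec:cfg} proves the main theorem. Sections \ref{sec:asm} and \ref{sec:dag} deduce the criteria for undirected and acyclic graphs, and Section \ref{sec:end} comments on Eulerian graphs.

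\section{Preliminary definitions and classical results}\label{sec:prelim}

\subsection{\textit{Definitions and notation}}

Throughout, $L=(X,\le)$ is a finite ULD lattice with least element $\zero$ and greatest element $\one$. Being \emph{ULD} means that for each $x\ne\one$, the interval from $x$ to the join of its upper covers is Boolean. We write $x\prec y$ when $y$ covers $x$. Let $M$ be the set of \emph{meet-irreducibles}, the elements with exactly one upper cover, and put
\[
S_x=\{m\in M: x\not\le m\}.
\]
This is the set written $M\setminus M_x$ in \cite{PP13}. In any finite lattice each element is the meet of the meet-irreducibles above it, so
\begin{equation}\label{eq:S}
x\le y\iff S_x\subseteq S_y,\qquad S_{x\vee y}=S_x\cup S_y,\qquad S_\zero=\emptyset .
\end{equation}

In a finite directed multigraph $G$, let $E(u,v)$ be the number of edges from $u$ to $v$, and let $\deg^+(u)=\sum_v E(u,v)$. A \emph{sink} is a vertex with no edge to another vertex. A \emph{configuration} is a map $c:V(G)\to\mathbb N$. A vertex $u$ is \emph{firable} in $c$ if it is not a sink and $c(u)\ge\deg^+(u)$, and we write $c\overset{u}{\to}c'$ for its firing. Note that $u$ is the one and only vertex that has fewer chips in $c'$ than in $c$. An \emph{execution} is a sequence of successive firings.

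The game ${\rm CFG}(G,c_0)$ \emph{generates} $L$ if it has no infinite execution and the configurations reachable from $c_0$, ordered by reachability, form a poset isomorphic to $L$. We then write $c_x$ for the configuration corresponding to $x\in X$, and speak of firings and executions between elements of $X$.

\subsection{\textit{Classical results}}

The first fact is needed even to state the criterion. It is standard (see \cite{FK09,MPV01}), and we include a proof for completeness.

\begin{lem}\label{lem:label}
If $x\prec y$, then $S_y\setminus S_x$ has exactly one element.
\end{lem}
\begin{proof}
The set is non-empty by \eqref{eq:S}. We use downward induction on $x$. If $x\in M$, the set is $\{x\}$. Otherwise let $m,m'$ belong to it, and choose upper covers $z\le m$ and $z'\le m'$ of $x$. Both differ from $y$, so in the Boolean interval above $x$ we have $z\prec z\vee y$, $z'\prec z'\vee y$ and $y\not\le z\vee z'$. Take $q\in M$ above $z\vee z'$ and not above $y$. Both $m$ and $q$ lie in $S_{z\vee y}\setminus S_z$, so $m=q$ by induction. Likewise $m'=q$.
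\end{proof}

This element is the \emph{label} of the cover $x\prec y$. The labels along a chain of covers from $x$ to $z$ list $S_z\setminus S_x$ without repetition. We say that $m$ is \emph{available} at $x$ if some cover $x\prec y$ has label $m$, that is, satisfies $x\le m$ and $y\not\le m$.

The second fact is the usual exchange argument of \cite{BLS91,BL92}.

\begin{lem}\label{lem:exchange}
Let $c\overset{u}{\to}c'$, and consider an execution from $c$ to $d$. If it does not fire $u$, then $u$ is firable in $d$. If it does, deleting the first firing of $u$ gives an execution from $c'$ to $d$.
\end{lem}
\begin{proof}
In the first case $u$ loses no chips. In the second, moving that firing to the front takes no chips from other vertices, so the firings it overtakes remain legal, and after them the configuration is the same as before.
\end{proof}

\section{The criterion for ${\rm L(CFG)}$}\label{sec:cfg}

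For $m\in M$, let $\mathfrak U_m$ be the set of minimal elements at which $m$ is available. Let $\mathfrak L_m$ be the set of maximal elements among those lying above no member of $\mathfrak U_m$. Take unknowns $w_m$ and $e_{p,m}$ for $p\in M\setminus\{m\}$, and put $e_{m,m}=0$ and $e_m(S)=\sum_{p\in S}e_{p,m}$. The system of Pham and Phan is
\[
\mathcal E(m):\qquad e_m(S_a)\ge w_m\quad(a\in\mathfrak U_m),\qquad\qquad w_m-e_m(S_a)\ge 1\quad(a\in\mathfrak L_m).
\]
When $\mathfrak U_m=\{\zero\}$ this reads $w_m\le0$, and \cite{PP13} uses $w_m\ge1$ instead. Both versions are solvable and involve no $e_{p,m}$, so the difference affects none of the statements below.

We first restate the system as a threshold rule.

\begin{lem}\label{lem:threshold}
Non-negative integers $w_m$, $e_{p,m}$ solve $\mathcal E(m)$ if and only if
\begin{equation}\label{eq:T}
\text{for all }x\le m:\qquad m\text{ is available at }x\iff e_m(S_x)\ge w_m .
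\end{equation}
\end{lem}
\begin{proof}
Let $A$ be the set of elements at which $m$ is available, and $B$ the set of elements lying above no member of $A$. Since $e_m(S_x)$ is non-decreasing in $x$, the system says that $e_m(S_x)\ge w_m$ on $A$ and $e_m(S_x)<w_m$ on $B$. So it suffices to show that $B=\{x: x\le m\}\setminus A$.

Clearly $A\cap B=\emptyset$. If $x\not\le m$, the label $m$ occurs on a chain of covers from $\zero$ to $x$, so $x\notin B$. If $x\le m$ and $x\notin B$, there is a cover $a\prec b$ with label $m$ and $a\le x$. Then $S_{x\vee b}=S_x\cup\{m\}$, so $x\prec x\vee b$ has label $m$ and $x\in A$.
\end{proof}

Next, the label of a firing determines the vertex fired. Correspondences of this kind appear in \cite{MPV01,PP13}; we need neither injectivity nor firing counts.

\begin{lem}\label{lem:vertex}
In a game generating $L$, the firings are exactly the covers, and at each $m\in M$ exactly one vertex $v_m$ is firable. If $x\overset{u}{\to}y$ has label $m$, then $u=v_m$, and no execution from $x$ to $m$ fires $u$.
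\end{lem}
\begin{proof}
A cover is a firing by the definition of the order. Conversely, let $x\overset{u}{\to}y$. As $u$ loses chips, every execution from $x$ to $y$ fires $u$. Lemma \ref{lem:exchange} shortens it by one step to an execution from $y$ to $y$, which must be empty. Hence $x\prec y$. Firing different vertices gives different configurations, so exactly one vertex is firable at $m$.

Now let $x\overset{u}{\to}y$ have label $m$, so that $x\le m$ and $y\not\le m$. By Lemma \ref{lem:exchange}, an execution from $x$ to $m$ that fired $u$ would give $y\le m$. So none does, and $u$ is still firable at $m$. Thus $u=v_m$.
\end{proof}

\begin{lem}\label{lem:weights}
Suppose that a game with $N$ chips generates $L$. For distinct $p,m\in M$ put
\begin{equation}\label{eq:weights}
e_{p,m}=\begin{cases}E(v_p,v_m)&\text{if }v_p\ne v_m,\\ N&\text{if }v_p=v_m.\end{cases}
\end{equation}
Then for each $m\in M$ there is an integer $w_m\ge0$ such that \eqref{eq:T} holds.
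\end{lem}
\begin{proof}
Let $v=v_m$, and let $\sigma=c_m(v)-\deg^+(v)<N$ be the number of spare chips on $v$ at $m$. For $x\le m$ put $D=S_m\setminus S_x$. By Lemma \ref{lem:vertex}, an execution from $x$ to $m$ consists of one firing of $v_p$ for each $p\in D$. We claim that
\[
m\text{ is available at }x\iff e_m(D)\le\sigma .
\]
If $v_p=v$ for some $p\in D$, both sides fail: the left by Lemma \ref{lem:vertex}, and the right because $N>\sigma$.

Otherwise $c_m(v)=c_x(v)+e_m(D)$, so the right side says that $v$ is firable at $x$. By Lemma \ref{lem:vertex} this holds if $m$ is available at $x$. Conversely, let $x\overset{v}{\to}y$ have label $p$. Then $v_p=v$, so $p\notin D$. Hence $y\not\le m$, and $m$ is available at $x$.

This proves the claim. As $e_m(D)=e_m(S_m)-e_m(S_x)$, we may take $w_m=\max\{0,\,e_m(S_m)-\sigma\}$.
\end{proof}

\begin{examp}
Take edges $u\to v\to s$, with one chip on each of $u$ and $v$. Recording the chips on $(u,v)$, the configurations are $\zero=(1,1)$, $a=(0,2)$, $b=(1,0)$, $m=(0,1)$ and $\one=(0,0)$. Here $M=\{a,b,m\}$, $v_a=v_m=v$ and $v_b=u$. For $m$ we find $\sigma=0$, $e_{a,m}=N=2$, $e_{b,m}=1$ and $w_m=3$. The vertex $v$ is already firable at $a$, but that firing has label $a$. The weight $N$ is what makes $e_m(S_a)=1$ fall short of $w_m$.
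\end{examp}

\begin{theo}[Pham and Phan {\cite[Theorem 3]{PP13}}]\label{thm:main}
$L\in{\rm L(CFG)}$ if and only if every system $\mathcal E(m)$, $m\in M$, has a non-negative integral solution.
\end{theo}
\begin{proof}
Necessity follows from Lemmas \ref{lem:threshold} and \ref{lem:weights}. Conversely, fix solutions and put $K=1+\sum_m w_m+\sum_{p,m}e_{p,m}$. On the vertex set $M\cup\{s\}$, draw $e_{p,m}$ edges from $p$ to $m$. Then add edges from each $p\in M$ to the sink $s$ until $\deg^+(p)=K$. Start with $c_0(m)=K-w_m$ and $c_0(s)=0$.

For $x\in X$, let $c_x$ be the integer vector obtained from $c_0$ by firing each vertex of $S_x$ once, regardless of legality. Thus $c_\zero=c_0$ and
\[
c_x(m)=\begin{cases}K-w_m+e_m(S_x)&\text{if }m\notin S_x,\\ \phantom{K}-w_m+e_m(S_x)&\text{if }m\in S_x.\end{cases}
\]
In the first case $c_x(m)\ge c_0(m)$, and by \eqref{eq:T} we have $c_x(m)\ge K$ exactly when $m$ is available at $x$. In the second case $c_x(m)<c_0(m)\le K$, so $m$ is neither firable nor available.

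Therefore the firings from $c_x$ are exactly the moves $c_x\overset{m}{\to}c_y$, where $x\prec y$ has label $m$. Executions from $c_0$ thus correspond to chains of covers from $\zero$. Also $x\mapsto c_x$ is injective, because $S_x=\{m: c_x(m)<c_0(m)\}$. So the game generates $L$.
\end{proof}

No label repeats along a chain, so the game just built is simple.

\begin{coro}[\cite{MPV01}]
Every lattice in ${\rm L(CFG)}$ is generated by a simple CFG.
\end{coro}

\begin{coro}[\cite{PP13}]\label{cor:alg}
Given the cover graph of $L$, one can decide in polynomial time whether $L\in{\rm L(CFG)}$ and, if so, construct a generating game, with multiplicities written in binary.
\end{coro}
\begin{proof}
The systems can be written down in polynomial time. Linear programming \cite{K84} decides in polynomial time whether a rational system has a non-negative rational solution, and finds one if so. A positive integer multiple of a solution of $\mathcal E(m)$ is again a solution. So we clear denominators and apply the construction in Theorem \ref{thm:main}.
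\end{proof}

\section{The criterion for ${\rm L(ASM)}$}\label{sec:asm}

As in \cite{PP13}, an ASM is a CFG on a connected graph with a unique sink, in which $E(u,v)=E(v,u)$ for all non-sinks $u,v$. Write ${\rm L(ASM)}$ for the class of lattices these games generate. Let $\Omega$ consist of all the systems $\mathcal E(m)$ together with the equations $e_{p,m}=e_{m,p}$. In \cite{PP13} an equation is imposed only when both its unknowns occur in the inequalities. This is equivalent, since an unknown that does not occur can be given the value of its partner.

\begin{theo}[{\cite[Theorem 4]{PP13}}]\label{thm:asm}
$L\in{\rm L(ASM)}$ if and only if $\Omega$ has a non-negative integral solution. In that case $L$ is generated by a simple ASM.
\end{theo}
\begin{proof}
For an ASM the weights \eqref{eq:weights} are symmetric, so Lemmas \ref{lem:threshold} and \ref{lem:weights} give a solution of $\Omega$. Conversely, apply the construction in Theorem \ref{thm:main} to a solution of $\Omega$. The graph is symmetric on $M$, and every vertex of $M$ has an edge to $s$. So the game is a simple ASM.
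\end{proof}

The proof of Corollary \ref{cor:alg} applies unchanged to $\Omega$, so ${\rm L(ASM)}$ can also be recognized in polynomial time.

\section{Games on acyclic graphs}\label{sec:dag}

Let $\mathcal G$ be the directed graph on $M$ with an edge $(p,m)$ whenever $p\in S_a$ for some $a\in\mathfrak U_m$. For simple games, the conclusion about ASMs in the next theorem is due to Magnien \cite{Mag03}, whose proof also rescales edge multiplicities.

\begin{theo}[{\cite[Section 5]{PP13}}]
$L$ is generated by a CFG on an acyclic graph if and only if $L\in{\rm L(CFG)}$ and $\mathcal G$ is acyclic. In that case $L$ is generated by a simple CFG on an acyclic graph, and also by an ASM.
\end{theo}
\begin{proof}
Suppose that a game on an acyclic graph generates $L$. Number its vertices so that edges go upwards, and use the weights \eqref{eq:weights}. Let $(p,m)$ be an edge of $\mathcal G$, with $p\in S_a$ and $a\in\mathfrak U_m$. A firing sends no chips to lower vertices, so it can be swapped with an immediately following firing of a lower vertex. Hence some execution from $\zero$ to $a$ fires vertices in non-decreasing order. If its last label is $q$, then $v_p\le v_q$. The minimality of $a$ and \eqref{eq:T} give $e_{q,m}>0$, so $v_q\le v_m$. Thus $v_p\le v_m$, and $v_p$ is constant along any cycle of $\mathcal G$.

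Now fix an execution from $\zero$ to $\one$, and let $(p,m)$ be an edge of $\mathcal G$ with $v_p=v_m$. Suppose that the execution uses the label $m$ on leaving $x$. We have $p\in S_m$, while $p\notin S_m\setminus S_x$ by Lemma \ref{lem:vertex}. So $p\in S_x$, that is, $p$ is used before $m$. Therefore $\mathcal G$ has no cycle.

Conversely, let $\mathcal G$ be acyclic and take solutions of the systems $\mathcal E(m)$. Reset $e_{p,m}$ to $0$ whenever $(p,m)$ is not an edge of $\mathcal G$. This leaves $e_m(S_a)$ unchanged for $a\in\mathfrak U_m$ and increases no sum, so we still have solutions. The construction in Theorem \ref{thm:main} now gives a simple game on an acyclic graph.

Finally, keep these solutions and their constant $K$. Choose $h:M\to\mathbb N$ strictly decreasing along the edges of $\mathcal G$, and put
\[
e'_{p,m}=K^{h(m)}e_{p,m}+K^{h(p)}e_{m,p},\qquad w'_m=K^{h(m)}w_m .
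\]
These weights are symmetric. Since $e_{m,p}>0$ implies $h(p)<h(m)$, we have $0\le e'_m(S)-K^{h(m)}e_m(S)<K^{h(m)}$ for all $S\subseteq M$. Hence $e'_m(S)\ge w'_m$ if and only if $e_m(S)\ge w_m$. So $e',w'$ solve $\Omega$, and Theorem \ref{thm:asm} applies.
\end{proof}

\section{Conclusion and perspectives}\label{sec:end}

All three criteria come from two operations: formula \eqref{eq:weights} turns a game into a threshold rule, and the construction in Theorem \ref{thm:main} turns a threshold rule into a simple game.

Pham and Phan also ask which lattices arise from Eulerian graphs after the outgoing edges of one vertex are deleted. In our construction each $m\in M$ has out-degree $K$ and in-degree $e_m(M)<K$. Adding $K-e_m(M)$ edges from $s$ to $m$ balances every vertex of $M$, and hence $s$ too. So every lattice in ${\rm L(CFG)}$ arises in this way, from a simple game. The same remark applies to the graph built in \cite{PP13}. We do not address their problem of deciding whether a given lattice is generated by a game on a prescribed graph.

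\end{document}
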